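\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\LG}{\mathcal L_G}
\newcommand{\AG}{\mathcal A_G}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}

\begin{document}
\title{Compactness of Weak Connections via Radial Gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrache and Rivi\`ere showed that their weak connections are sequentially compact modulo gauge under a bound on the Yang-Mills energy, in every dimension larger than $4$. Their argument rests on an approximation by connections with polyhedral singularities. We give a short proof that needs neither this approximation, nor Uhlenbeck's gauge theorem, nor the compactness theorem in dimension $4$. It yields more: one sequence of global gauges makes the connection forms converge strongly in $L^2$, and the weak connections turn out to be exactly the $L^2$ forms with $L^2$ curvature.
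\end{abstract}

\section{Introduction}

Since Uhlenbeck's work \cite{Uhl1,Uhl2}, the variational study of the Yang-Mills energy up to dimension $4$ has been based on connections that are locally of class $W^{1,2}$. Let $G$ be a compact Lie group with Lie algebra $\g$, and let $(M^n,h)$ be a compact Riemannian manifold, possibly with boundary. A $\g$-valued $1$-form $A\in L^2$ has a distributional curvature $F_A=dA+A\wedge A$, and a gauge $g\in W^{1,2}(M^n,G)$ acts on it by $A^g=g^{-1}dg+g^{-1}Ag$. We set
\[
\LG(M^n):=\left\{A\in L^2(M^n,T^*M\otimes\g):\ F_A\in L^2\right\},\qquad YM(A):=\int_{M^n}|F_A|^2\,\mathrm dvol_h .
\]
The space $\mathfrak A_G(M^n)$ of \emph{Sobolev connections} consists of those $A\in\LG(M^n)$ for which each point has a neighborhood carrying a $W^{1,2}$ gauge $g$ with $A^g\in W^{1,2}$. For $n\le4$, its energy sublevels are sequentially compact for the pseudo-distance
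\[
d_{\rm conn}(A,A'):=\inf_{g\in W^{1,2}(M^n,G)}\|A^g-A'\|_{L^2(M^n)},
\]
and for $n>4$ this fails; see \cite{Riv}. To restore compactness, Petrache and Rivi\`ere enlarged the space, first for $n=5$ in \cite{PRym} and then for all $n$ in \cite{PR}. For the regularity theory in the enlarged space when $n=5$, see \cite{PRym,CR}.

\begin{definition}[Weak connections \cite{PR}]\label{def:weak}
Put $\AG(M^4):=\mathfrak A_G(M^4)$. For $n>4$, a form $A\in\LG(M^n)$ belongs to $\AG(M^n)$ if, for every $f\in C^\infty(M^n,\R^{n-4})$ and almost every regular value $y$ of $f$, the restriction of $A$ to $f^{-1}(y)$ belongs to $\mathfrak A_G(f^{-1}(y))$.
\end{definition}

Convergence is measured in \cite{PR} along the same slices. With $\omega$ the volume form of $\R^{n-4}$, let
\begin{equation}\label{delta}
\delta_f^2(A,A'):=\inf_{g}\int_{M^n}\left|(dg+Ag-gA')\wedge f^*\omega\right|^2\frac{\mathrm dvol_h}{|f^*\omega|},\qquad
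\delta_{\rm conn}:=\sup_{\|f^*\omega\|_{L^\infty}\le1}\delta_f ,
\end{equation}
where $g:M^n\to G$ is only required to be measurable. Since $dg+Ag-gA'=g(A^g-A')$ for $g\in W^{1,2}$, we have
\begin{equation}\label{compare}
\delta_f\le\|f^*\omega\|_{L^\infty}^{1/2}\,d_{\rm conn}\quad\text{for every }f,\qquad\text{and so}\qquad\delta_{\rm conn}\le d_{\rm conn}.
\end{equation}

\begin{rmk}[Normalization of the slicing maps]
The supremum in \cite{PR} is written without a bound on $f$. A bound has to be understood, because $\delta^2_{\lambda f}=\lambda^{n-4}\delta_f^2$ for $\lambda>0$. The unrestricted supremum takes only the values $0$ and $\infty$, and with it compactness would fail already for $G=U(1)$ and $A_j=A/j$ with $dA\ne0$. By \eqref{compare}, the theorem below gives convergence of $\delta_f$ for every $f$, uniformly over any family with $f^*\omega$ bounded.
\end{rmk}

Our purpose is to give a short proof of the compactness theorem \cite[Thm.~1.8]{PR}. That theorem asserts convergence for $\delta_{\rm conn}$, and we obtain it in the following stronger form.

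\begin{theorem}[Compactness of weak connections]\label{thm:main}
Let $n>4$ and let $A_j\in\AG(M^n)$ satisfy $\limsup_jYM(A_j)<\infty$. Then there are a subsequence, gauges $g_j\in W^{1,2}(M^n,G)$ and $A\in\AG(M^n)$ such that
\[
A_j^{g_j}\to A\quad\text{strongly in }L^2,\qquad g_j^{-1}F_{A_j}g_j\rightharpoonup F_A\quad\text{weakly in }L^2 .
\]
In particular $\delta_{\rm conn}(A_j,A)\le d_{\rm conn}(A_j,A)\to0$ and $YM(A)\le\liminf_jYM(A_j)$.
\end{theorem}

It follows at once from two statements, which are proved independently of each other.

\begin{theorem}[Rellich theorem modulo gauge]\label{thm:rellich}
In any dimension, if $A_j\in\LG(M^n)$ have bounded energy, then there are a subsequence and gauges $g_j\in W^{1,2}(M^n,G)$ such that $A_j^{g_j}$ converges strongly in $L^2(M^n)$.
\end{theorem}

\begin{theorem}[Characterization of weak connections]\label{thm:char}
For $n\ge4$ we have $\AG(M^n)=\LG(M^n)$.
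\end{theorem}

The only earlier proof of the compactness theorem in all dimensions that we know is that of \cite{PR}. It constructs modified Coulomb gauges on spheres, and uses them to extend connections through the skeleta of a grid of good and bad cubes. This produces approximations, smooth off a polyhedral set, whose curvatures converge in $L^2$ \cite[Thm.~1.9]{PR}. The approximations serve to define parallel transport. Compactness is then deduced from the $4$-dimensional theorem, through a compactness result for maps into a metric space of slices.

Our starting point is that $L^1$ convergence of the curvatures is enough to define parallel transport, and ordinary mollification provides this. Transport along segments, viewed as a function of \emph{both} endpoints, then gives strong compactness directly. The approximation theorem of \cite{PR}, which has its own interest, is neither used nor reproved here.

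Several ingredients have well-known antecedents. Radial gauges are classical, see \cite{Uhl1}. Tao and Tian \cite{TT} averaged them over the center, as Iwaniec and Lutoborski \cite{IL} did for the linear homotopy formula. The gain of compactness in Section~\ref{sec:local} is in the spirit of velocity averaging \cite{GLPS}. Harmonic sections were used as approximate gauges for Yang-Mills fields by Naber and Valtorta \cite{NV}, and our commutator estimate is a covariant version of Friedrichs' lemma \cite{Fr}. Patching by cutting off a logarithm comes from \cite{Uhl2}, and composing with a generic translate of a singular map is the device used in \cite{HL}. No result of these papers is needed below. We use only textbook facts on Sobolev spaces, Hodge theory and compact Lie groups.

\subsection{Structure of the proof}
Section~\ref{sec:radial} constructs radial gauges for forms in $\LG$ on a convex domain. Section~\ref{sec:local} deduces the local version of Theorem~\ref{thm:rellich}. Section~\ref{sec:four} proves the local version of Theorem~\ref{thm:char}, by projecting a harmonic section onto $G$. Section~\ref{sec:global} transfers both results to manifolds and concludes.

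\subsection*{List of notations}
\begin{itemize}
\item $\mathbb M$: the real $N\times N$ matrices with the Euclidean scalar product; $I$ is the identity matrix. We embed $G$ in $O(N)$. Multiplication by an element of $G$ is then an isometry of $\mathbb M$, and multiplication by an element of $\g$ is skew-symmetric.
\item $\Omega$: a bounded convex open subset of $\R^n$, and $\Omega^2:=\Omega\times\Omega$.
\item $z_t:=y+t(x-y)$, for $(x,y)\in\Omega^2$ and $t\in[0,1]$.
\item $\alpha,\beta$: indices of components. The letters $j,k$ index sequences, and subsequences are not relabeled.
\item $C$: a constant depending only on the domain and on $G\subset O(N)$.
\end{itemize}

\section{Radial gauges on convex domains}\label{sec:radial}

This section defines parallel transport along almost every segment. If $A\in\LG$, then $dA=F_A-A\wedge A\in L^1$. Hence there are forms $A_k$, smooth up to the boundary, with $A_k\to A$ in $L^2$ and $dA_k\to dA$ in $L^1$. On $\Omega$ one dilates and mollifies; on $M^n$ one does so in charts and uses a partition of unity. Thus
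\begin{equation}\label{approx}
A_k\to A\ \text{ in }L^2,\qquad F_{A_k}\to F_A\ \text{ in }L^1 .
\end{equation}
For $g\in W^{1,2}$, the rule $F_{A^g}=g^{-1}F_Ag$ holds for smooth $A$ by the usual computation, and extends to $\LG$ by \eqref{approx}. So gauges preserve $\LG$ and $YM$.

We also record that, for $\varphi\ge0$ and $t\in[0,1]$,
\begin{equation}\label{segment}
\int_{\Omega^2}\varphi(z_t)\,dx\,dy\le2^n|\Omega|\int_\Omega\varphi .
\end{equation}
To see this, integrate first in $x$ if $t\ge1/2$, and first in $y$ otherwise.

\begin{proposition}[Transport along segments]\label{prop:transport}
For $A\in\LG(\Omega)$ there is $P\in W^{1,2}(\Omega^2,G)$ with $P(y,x)=P(x,y)^{-1}$ such that, almost everywhere,
\begin{gather}
|P(x,y)-I|\le|x-y|\int_0^1|A(z_t)|\,dt,\label{PI}\\
d_xP=-A(x)P+PR(x,y),\qquad d_yP=PA(y)-R(y,x)P,\label{dP}
\end{gather}
where $P=P(x,y)$ and $R$ is the $\g$-valued $1$-form
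\begin{equation}\label{R}
R(x,y):=\int_0^1t\,P(z_t,y)^{-1}F_A(z_t)(x-y,\cdot)\,P(z_t,y)\,dt .
\end{equation}
Moreover
\begin{equation}\label{bounds}
\|R\|_{L^2(\Omega^2)}\le C\|F_A\|_{L^2},\qquad\|dP\|_{L^2(\Omega^2)}\le C\left(\|A\|_{L^2}+\|F_A\|_{L^2}\right).
\end{equation}
\end{proposition}

\begin{proof}
\step1{Smooth connections.} Let $P(x,y)$ be the parallel transport from $y$ to $x$, so that
\[
\tfrac d{dt}P(z_t,y)=-A(z_t)(x-y)\,P(z_t,y),\qquad P(y,y)=I .
\]
Then $P(y,x)=P(x,y)^{-1}$. The form $R(\cdot,y):=A^{P(\cdot,y)}$ vanishes on the radial vector field $x-y$, and its curvature is $P^{-1}F_AP$. Therefore $\frac d{dt}\big(tR(z_t,y)\big)$ is the integrand of \eqref{R}. This proves \eqref{R} and the first equation of \eqref{dP}.

If $P'$ is the transport of another smooth form $A'$, differentiating $P'(z_t,y)^{-1}P(z_t,y)$ in $t$ gives
\begin{equation}\label{PP}
|P(x,y)-P'(x,y)|\le|x-y|\int_0^1|A-A'|(z_t)\,dt .
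\end{equation}
The case $A'=0$ is \eqref{PI}.

\step2{Passage to the limit.} Take $A_k$ as in \eqref{approx}, with associated $P_k,R_k$. By \eqref{PP} and \eqref{segment}, $P_k$ is Cauchy in $L^2(\Omega^2)$. A subsequence converges almost everywhere to a $G$-valued map $P$, which satisfies \eqref{PI} and $P(y,x)=P(x,y)^{-1}$. Define $R$ by \eqref{R}. The first bound of \eqref{bounds} follows from \eqref{segment}.

For $t>0$ the linear map $(x,y)\mapsto(z_t,y)$ is invertible, so $P_k(z_t,y)\to P(z_t,y)$ almost everywhere. By \eqref{segment}, $F_{A_k}(z_t)\to F_A(z_t)$ in $L^1(\Omega^2)$, uniformly in $t$. Dominated convergence gives $R_k\to R$ in $L^1(\Omega^2)$. Hence the first equation of \eqref{dP} holds in distributions. The second follows from it by transposing and exchanging $x$ and $y$. Both right-hand sides lie in $L^2$, which gives $P\in W^{1,2}$ and the second bound of \eqref{bounds}.
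\end{proof}

By Fubini's theorem, for almost every center $y$ we have
\begin{equation}\label{radial}
P(\cdot,y)\in W^{1,2}(\Omega,G)\qquad\text{and}\qquad A^{P(\cdot,y)}=R(\cdot,y).
\end{equation}
Choosing a center at which $\|R(\cdot,y)\|_{L^2}^2$ does not exceed its mean, we obtain:

\begin{corollary}[Poincar\'e inequality modulo gauge]\label{cor:poincare}
For $A\in\LG(\Omega)$ there is $g\in W^{1,2}(\Omega,G)$ with $\|A^g\|_{L^2}\le C\|F_A\|_{L^2}$.
\end{corollary}

\section{Strong compactness on convex domains}\label{sec:local}

We now show that radial gauges are already compact. The reason is that $|R|^2$ pairs the values of the curvature at two points of a segment, and these two points vary independently when the endpoints do.

\begin{theorem}[Local Rellich theorem]\label{thm:local}
If $A_j\in\LG(\Omega)$ have bounded energy, then there are a subsequence and $g_j\in W^{1,2}(\Omega,G)$ such that $A_j^{g_j}$ converges strongly in $L^2(\Omega)$.
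\end{theorem}

\begin{proof}
By Corollary~\ref{cor:poincare} we may assume that $A_j$ is bounded in $L^2$. Let $F_j,P_j,R_j$ be associated with $A_j$. By \eqref{bounds} and the ordinary Rellich theorem, along a subsequence $P_j$ converges almost everywhere in $\Omega^2$ and $F_j\rightharpoonup F$ in $L^2(\Omega)$. Formula \eqref{R} reads
\[
R_j=\int_0^1r_j^t\,dt,\qquad r_j^t(x,y)=m_j^t(x,y)\,F_j(z_t),
\]
where the linear maps $m_j^t(x,y)$ are uniformly bounded and, for each $t>0$, converge almost everywhere to a limit $m^t(x,y)$. Put $r^t:=m^tF(z_t)$ and $R:=\int_0^1r^t\,dt$. By \eqref{segment}, the $r_j^t$ are bounded in $L^2(\Omega^2)$ uniformly in $j$ and $t$, and $r_j^t\rightharpoonup r^t$. Hence $R_j\rightharpoonup R$.

We claim that
\begin{equation}\label{pair}
\langle r_j^s,r_j^t\rangle_{L^2(\Omega^2)}\to\langle r^s,r^t\rangle_{L^2(\Omega^2)}\qquad\text{for distinct }s,t\in(0,1].
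\end{equation}
The left side is a finite sum of integrals
\[
\int_{\Omega^2}c_j(x,y)\,\varphi_j(z_s)\,\psi_j(z_t)\,dx\,dy,
\]
where $c_j$ converges strongly in $L^2(\Omega^2)$, and $\varphi_j\rightharpoonup\varphi$ and $\psi_j\rightharpoonup\psi$ are components of $F_j$. Now $\varphi_j\otimes\psi_j\rightharpoonup\varphi\otimes\psi$ in $L^2(\Omega^2)$, because this sequence is bounded and converges against product test functions. Since $s\neq t$, the map $(x,y)\mapsto(z_s,z_t)$ is an invertible linear map sending $\Omega^2$ into itself. So $\varphi_j(z_s)\psi_j(z_t)\rightharpoonup\varphi(z_s)\psi(z_t)$ in $L^2(\Omega^2)$, and \eqref{pair} follows.

Integrating \eqref{pair} in $s$ and $t$, we get $\|R_j\|_{L^2}\to\|R\|_{L^2}$ by dominated convergence. Thus $R_j\to R$ strongly in $L^2(\Omega^2)$. Along a further subsequence, $R_j(\cdot,y)\to R(\cdot,y)$ in $L^2(\Omega)$ for almost every $y$. Fix such a $y$ for which \eqref{radial} holds for all $j$, and take $g_j:=P_j(\cdot,y)$.
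\end{proof}

\section{Sobolev gauges in dimension $4$}\label{sec:four}

Here we show that in dimension $4$ the local gauges required of a Sobolev connection always exist. We write $B_r$ for the ball of radius $r$ about $0\in\R^4$.

\begin{theorem}[Existence of Sobolev gauges]\label{thm:four}
There is $\kappa_0>0$ with the following property. If $A\in\LG(B_1)$ and $\kappa:=\|F_A\|_{L^2(B_1)}\le\kappa_0$, then $A^g\in W^{1,2}(B_{1/8})$ for some $g\in W^{1,2}(B_{1/8},G)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:poincare} we may assume $\|A\|_{L^2}\le C\kappa$. Write $F=F_A$. For $b\in L^2(B_1,\mathbb M)$ let $D_\alpha b:=\partial_\alpha b+A_\alpha b$, in the sense of distributions.

\step1{A harmonic section.} Minimize $\|Du\|_{L^2}$ among bounded maps $u\in I+W^{1,2}_0(B_1,\mathbb M)$. Composition with the radial retraction of $\mathbb M$ onto $\{|u|\le|I|\}$ does not increase $|Du|$. So there is a minimizing sequence with values in this ball. It is bounded in $W^{1,2}$, and a weak limit $u$ is a minimizer. Put $v_\alpha:=D_\alpha u$. Comparison with the constant $I$ and Poincar\'e's inequality give
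\begin{equation}\label{u}
|u|\le|I|,\qquad\|v\|_{L^2}+\|u-I\|_{W^{1,2}}\le C\kappa .
\end{equation}
By minimality, $\int\langle v,D\varphi\rangle=0$ for all bounded $\varphi\in W_0^{1,2}$. This gives the first of the equations
\begin{equation}\label{divcurl}
\sum_\alpha D_\alpha v_\alpha=0,\qquad D_\alpha v_\beta-D_\beta v_\alpha=F_{\alpha\beta}u .
\end{equation}
The second is the identity $[D_\alpha,D_\beta]u=F_{\alpha\beta}u$. It holds for smooth connections, and passes to the limit in \eqref{approx} because $u$ is bounded.

Let $\Phi\in C^\infty(\mathbb M)$ be invariant under left multiplication by $G$. Differentiating the invariance of $\Phi$ and the equivariance of $\nabla\Phi$ gives $\partial_\alpha(\Phi(u))=\langle\nabla\Phi(u),v_\alpha\rangle$ and $D_\alpha(\nabla\Phi(u))=\nabla^2\Phi(u)v_\alpha$. Testing with $\varphi=\zeta\,\nabla\Phi(u)$, $\zeta\in C_c^\infty(B_1)$, we find
\begin{equation}\label{Phi}
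\Delta(\Phi(u))=\sum_\alpha\langle\nabla^2\Phi(u)v_\alpha,v_\alpha\rangle .
\end{equation}
In particular $\Delta|u|^2=2|v|^2$. Let $\rho_\epsilon\geq0$ be a standard mollifier supported in $B_\epsilon$, with $\epsilon<1/4$. Then
\begin{equation}\label{morrey}
\rho_\epsilon*|v|^2=\tfrac12(\Delta\rho_\epsilon)*|u|^2\le C\epsilon^{-2}\qquad\text{on }B_{1/2}.
\end{equation}

\step2{Covariant mollification.} With $P$ from Proposition~\ref{prop:transport}, define for $x\in B_{1/2}$
\[
S_\epsilon b(x):=\int K(x,y)b(y)\,dy,\qquad K(x,y):=\rho_\epsilon(x-y)P(x,y).
\]
We have $|S_\epsilon b|\le\rho_\epsilon*|b|$. Since $K\in W^{1,2}\cap L^\infty$, the operator $S_\epsilon$ maps $L^2(B_1)$ to $W^{1,2}\cap L^\infty(B_{1/2})$. By \eqref{dP} and \eqref{R},
\[
\partial_{x_\alpha}K+A_\alpha(x)K=-\partial_{y_\alpha}K+KA_\alpha(y)+E_\alpha,\qquad|E(x,y)|\le C\epsilon\rho_\epsilon(x-y)\int_0^1|F(z_t)|\,dt .
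\]
Suppose that $b=(b_\alpha)$ satisfies $|b|\le|v|$ and $\sum D_\alpha b_\alpha\in L^2$. Then $\sum\partial_\alpha b_\alpha\in L^1$, so we may integrate by parts against $K(x,\cdot)$, which for almost every $x$ is a bounded, compactly supported $W^{1,2}$ function. This gives
\[
\sum_\alpha D_\alpha S_\epsilon b_\alpha-S_\epsilon\sum_\alpha D_\alpha b_\alpha=\sum_\alpha\int E_\alpha(\cdot,y)b_\alpha(y)\,dy=:e .
\]
By the Cauchy--Schwarz inequality,
\[
|e(x)|^2\le C\epsilon^2\,(\rho_\epsilon*|v|^2)(x)\int\!\!\int_0^1\rho_\epsilon(q)\,|F(x-tq)|^2\,dt\,dq .
\]
Hence \eqref{morrey} yields $\|e\|_{L^2(B_{1/2})}\le C\kappa$, uniformly in $\epsilon$.

This applies to both equations \eqref{divcurl}. Fix $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$, and put $w_\alpha:=\eta S_\epsilon v_\alpha$. Using \eqref{u} for the terms containing $d\eta$, we obtain
\begin{equation}\label{w}
\Big\|\sum_\alpha D_\alpha w_\alpha\Big\|_{L^2}+\sum_{\alpha<\beta}\|D_\alpha w_\beta-D_\beta w_\alpha\|_{L^2}\le C\kappa .
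\end{equation}

\step3{Second derivatives of $u$.} Two integrations by parts give the Weitzenb\"ock identity
\[
\|Dw\|_{L^2}^2=\Big\|\sum_\alpha D_\alpha w_\alpha\Big\|^2_{L^2}+\sum_{\alpha<\beta}\|D_\alpha w_\beta-D_\beta w_\alpha\|_{L^2}^2+\sum_{\alpha,\beta}\int\langle F_{\alpha\beta}w_\beta,w_\alpha\rangle
\]
for smooth connections and compactly supported $w\in W^{1,2}$. As our $w$ is bounded, the identity holds for $A$ by \eqref{approx}. Kato's inequality $|d|w||\le|Dw|$, with the Sobolev and Hardy inequalities in $\R^4$, gives
\[
\|w\|_{L^4}^2+\sup_{a\in\R^4}\int\frac{|w(x)|^2}{|x-a|^2}\,dx\le C\|Dw\|_{L^2}^2 .
\]
Together with \eqref{w}, these imply $\|Dw\|_{L^2}^2\le C\kappa^2+C\kappa\|Dw\|_{L^2}^2$. For $\kappa_0$ small we conclude that $\|Dw\|_{L^2}\le C\kappa$.

By \eqref{PI}, $\|S_\epsilon v-\rho_\epsilon*v\|_{L^1(B_{1/2})}\le C\epsilon\|A\|_{L^2}\|v\|_{L^2}$. So $w\to\eta v$ in $L^1$ as $\epsilon\to0$, and also in $L^2$ because $w$ is bounded in $L^4$. Hence $Dw\to D(\eta v)$ in distributions. The bounds pass to the limit, and we get
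\begin{equation}\label{v}
Dv\in L^2(B_{1/4}),\qquad v\in L^4(B_{1/4}),\qquad V(a):=\int_{B_{1/4}}\frac{|v(x)|^2}{|x-a|^2}\,dx\le C\kappa^2\quad\text{for all }a.
\end{equation}

\step4{The section stays close to $G$.} Choose $r>0$ such that the nearest point projection $\pi$ onto $G\subset\mathbb M$ is smooth on $\{\operatorname{dist}(\cdot,G)<2r\}$. Let $\Phi:=\chi(\operatorname{dist}(\cdot,G)^2)$, where $\chi\ge0$ is smooth, $\chi(0)=0$ and $\chi=1$ on $[r^2,\infty)$. Then $\Phi$ is smooth and invariant, and $\Phi(u)\le C|u-I|^2$.

By \eqref{Phi} we have $\Delta(\Phi(u))\ge-C|v|^2$, while $\Delta V$ is a negative constant times $|v|^2$ in $B_{1/4}$. So $\Phi(u)-CV$ is subharmonic there, for a suitable $C$. The mean value inequality, \eqref{u} and \eqref{v} give
\[
\Phi(u)\le CV+C\int_{B_1}|u-I|^2\le C\kappa^2\qquad\text{a.e. in }B_{1/8}.
\]
For $\kappa_0$ small this is less than $1$, and then $\operatorname{dist}(u,G)<r$ almost everywhere in $B_{1/8}$.

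\step5{The gauge.} On $B_{1/8}$ set $g:=\pi(u)\in W^{1,2}$, $\tilde u:=g^{-1}u$ and $\tilde v:=g^{-1}v$. Since $\pi$ commutes with left multiplication by $G$,
\[
A^g=g^{-1}Dg=g^{-1}d\pi_u(v)=d\pi_{\tilde u}(\tilde v).
\]
In particular $A^g\in L^4$. By \eqref{v} we have $v\in W^{1,4/3}\cap L^4$, so the product rule applies and gives
\[
\partial_\alpha\tilde u=\tilde v_\alpha-A^g_\alpha\tilde u\in L^4,\qquad\partial_\alpha\tilde v_\beta=g^{-1}D_\alpha v_\beta-A_\alpha^g\tilde v_\beta\in L^2 .
\]
Thus $A^g$ is the product of $d\pi_{\tilde u}\in W^{1,4}\cap L^\infty$ and $\tilde v\in W^{1,2}\cap L^4$. It therefore belongs to $W^{1,2}(B_{1/8})$.
\end{proof}

\section{The case of compact manifolds}\label{sec:global}

It remains to patch the gauges of Theorem~\ref{thm:local}, and to apply Theorem~\ref{thm:four} on slices.

\subsection{Logarithms of gauge changes}
Our transition maps need not be continuous. For simply connected groups they nevertheless have logarithms, after multiplication by a constant.

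\begin{lemma}[Convergent logarithms]\label{lem:log}
Let $G$ be connected and simply connected, let $U\subset M^n$ be open, and let $\gamma_j\to\gamma$ strongly in $W^{1,2}(U,G)$. Then there are $a\in G$ and a subsequence such that $a\gamma_j=\exp\xi_j$, where the maps $\xi_j:U\to\g$ are uniformly bounded and converge strongly in $W^{1,2}$.
\end{lemma}

\begin{proof}
We use two standard facts on the open set $G_{\rm reg}$ of regular elements of such a group \cite[Ch.~V]{BtD}. Its complement is a finite union of smooth images of compact manifolds of dimension $\dim G-3$. Moreover $\exp:O\to G_{\rm reg}$ is a diffeomorphism, where the bounded open set $O\subset\g$ is the union of the adjoint orbits through an open fundamental alcove. Let $\log:G_{\rm reg}\to O$ be the inverse map.

Up to a left translation, $d\exp_\xi=\int_0^1e^{-s\operatorname{ad}\xi}\,ds$. As $\operatorname{ad}\xi$ is skew-symmetric, the singular values of $d\exp_\xi$ are at most $1$, and those less than $1$ come in equal pairs. Hence, in the operator norm,
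\[
\int_{G_{\rm reg}}\|d\log\|^2=\int_O\|(d\exp_\xi)^{-1}\|^2\,|\det d\exp_\xi|\,d\xi\le|O| .
\]
A closed set of codimension $3$ is removable for $W^{1,2}$, so $\log\in W^{1,2}(G,\g)$.

For smooth $L:G\to\g$ and any $\sigma\in W^{1,2}(U,G)$, the chain rule and the invariance of Haar measure give
\begin{equation}\label{haar}
\int_G\|L(a\sigma)\|_{W^{1,2}(U)}^2\,da\le\|L\|^2_{W^{1,2}(G)}\left(|U|+\|d\sigma\|_{L^2(U)}^2\right).
\end{equation}
By density, \eqref{haar} holds for all $L\in W^{1,2}(G,\g)$. Next,
\[
\int_G\|L(a\gamma_j)-L(a\gamma)\|_{W^{1,2}(U)}^2\,da\to0
\]
for smooth $L$ by dominated convergence, and therefore for $L=\log$ by \eqref{haar} and density. So along a subsequence $\xi_j:=\log(a\gamma_j)$ converges in $W^{1,2}(U)$ for almost every $a$. By Fubini's theorem, almost every $a$ also satisfies $a\gamma_j\in G_{\rm reg}$ almost everywhere in $U$, for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rellich}}
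The identity component of $G$ is finitely covered by a product $U(1)^m\times G'$, with $G'$ compact, connected and simply connected \cite[Ch.~V]{BtD}. The cover has the same Lie algebra, and its gauges project to $G$-valued gauges with the same action on forms. Connections, curvatures and gauges split along the factors. So it suffices to treat the following two cases.

\medskip\noindent\textbf{Case 1.} \textit{$G=U(1)$.} The Hodge decomposition \cite{Sch}, with absolute boundary conditions if $\partial M\neq\emptyset$, gives
\[
A_j=i(d\varphi_j+\theta_j+b_j),\qquad\varphi_j\in W^{1,2},\quad\theta_j\text{ harmonic},\quad\|b_j\|_{W^{1,2}}\le C\|dA_j\|_{L^2}.
\]
The gauge $e^{-i\varphi_j}$ removes the first term. The harmonic forms $\theta$ with periods in $2\pi\mathbb Z$ form a full lattice in a finite-dimensional space, and each of them satisfies $i\theta=\gamma^{-1}d\gamma$ for a smooth $\gamma:M^n\to U(1)$. So further gauges make $\theta_j$ bounded. The sequence is then bounded in $W^{1,2}$, and the ordinary Rellich theorem applies.

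\medskip\noindent\textbf{Case 2.} \textit{$G$ is connected and simply connected.} Call a compact set $X\subset M^n$ \emph{good} if on some open set $U\supset X$ there are $g_j\in W^{1,2}(U,G)$ such that $A_j^{g_j}$ converges in $L^2(U)$. Apply Theorem~\ref{thm:local} in coordinate balls and half-balls. After passing to a subsequence, $M^n$ is a finite union of good sets. It suffices to show that the union of two good sets $X,X'$ is good for a further subsequence.

Let $U,g_j$ and $U',g_j'$ be the corresponding open sets and gauges. On $U\cap U'$ the maps $\gamma_j:=g_j^{-1}g_j'$ satisfy
\[
d\gamma_j=\gamma_jA_j^{g_j'}-A_j^{g_j}\gamma_j .
\]
They are thus bounded in $W^{1,2}$, and a subsequence converges almost everywhere. The same equation then shows that it converges strongly in $W^{1,2}(U\cap U')$. Apply Lemma~\ref{lem:log} and replace $g_j$ by $g_ja^{-1}$. We then have $g_j'=g_j\exp\xi_j$ on $U\cap U'$.

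Choose an open set $W\supset X\cup X'$ with $\overline W\subset U\cup U'$, and a smooth function $\phi$ equal to $0$ near $\overline W\setminus U'$ and to $1$ near $\overline W\setminus U$. The maps
\[
\hat g_j:=\begin{cases}g_j&\text{on }W\setminus U',\\ g_j\exp(\phi\,\xi_j)&\text{on }W\cap U\cap U',\\ g_j'&\text{on }W\setminus U\end{cases}
\]
belong to $W^{1,2}(W,G)$. Since $\exp(\phi\,\xi_j)$ converges strongly in $W^{1,2}$, the forms $A_j^{\hat g_j}$ converge in $L^2$ on each of the three pieces. So $X\cup X'$ is good.\qed

\subsection{Proof of Theorem \ref{thm:char}}
The inclusion $\AG\subset\LG$ is part of the definition. Let $A\in\LG(M^n)$.

Suppose that $n=4$. In a chart around an interior point, a small enough ball has $\|F_A\|_{L^2}\le\kappa_0$. This norm is invariant under dilations, so Theorem~\ref{thm:four} gives the required local gauge. At a boundary point, first extend $A$ from a half-ball to a ball by pulling it back under $(x',x_4)\mapsto(x',|x_4|)$. This pullback commutes with $d$ on smooth forms, so the extension lies in $\LG$ by \eqref{approx}. Hence $A\in\mathfrak A_G(M^4)$.

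Suppose now that $n>4$, and fix $f\in C^\infty(M^n,\R^{n-4})$. By Sard's theorem, almost every $y$ is a regular value of $f$ and of $f|_{\partial M}$, and then $\Sigma_y:=f^{-1}(y)$ is empty or a compact $4$-manifold. For $A_k$ as in \eqref{approx}, the coarea formula gives
\[
\int_{\R^{n-4}}\int_{\Sigma_y}\left(|A_k-A|^2+|F_{A_k}-F_A|\right)d\mathcal H^4\,dy\to0,\qquad\int_{\R^{n-4}}\int_{\Sigma_y}|F_A|^2\,d\mathcal H^4\,dy<\infty .
\]
Let $\iota$ denote the inclusion of $\Sigma_y$. Along a subsequence and for almost every $y$, we have $\iota^*A_k\to\iota^*A$ in $L^2$ and $F_{\iota^*A_k}=\iota^*F_{A_k}\to\iota^*F_A$ in $L^1$. Therefore $F_{\iota^*A}=\iota^*F_A\in L^2(\Sigma_y)$. By the case $n=4$, $\iota^*A\in\mathfrak A_G(\Sigma_y)$. Thus $A\in\AG(M^n)$.\qed

\subsection{Proof of the compactness Theorem \ref{thm:main}}
By Theorem~\ref{thm:rellich}, along a subsequence $A_j^{g_j}\to A$ strongly in $L^2$. The quadratic terms of the curvatures then converge in $L^1$, so $g_j^{-1}F_{A_j}g_j\to F_A$ in distributions. These curvatures are bounded in $L^2$. Hence $F_A\in L^2$, the convergence is weak in $L^2$, and $YM(A)\le\liminf_jYM(A_j)$. Theorem~\ref{thm:char} gives $A\in\AG(M^n)$, and \eqref{compare} gives
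\[
\delta_{\rm conn}(A_j,A)\le d_{\rm conn}(A_j,A)\le\|A_j^{g_j}-A\|_{L^2}\to0 .
\]
This completes the proof.\qed

\end{document}
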